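\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The PDF and the Langevin dynamics of fluid particle acceleration in exact Euler flows with normal distribution of velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which statistics of Lagrangian acceleration are compatible with the unforced three-dimensional incompressible Euler equations, vortex sheets being allowed. A density with finite first moment is the PDF of an acceleration component in a stationary, homogeneous and isotropic ensemble with normally distributed velocity if and only if it is even and unimodal. A single smooth periodic flow reproduces the joint distribution of the velocity and acceleration vectors in the log-normal model to any accuracy, moments included. For whole trajectories, a random process is a limit in law of the Lagrangian velocity, or acceleration, in periodic Euler flows if and only if it is stationary. Thus every stationary Langevin model is a limit of exact fluid dynamics. For one-component models the flows are smooth.
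\end{abstract}

\maketitle

\section{Introduction}

In the superstatistical approach to developed turbulence, Beck \cite{Beck} described a component $a$ of the acceleration of a fluid particle by the Langevin equation
\be\label{langevin}
\partial_t a=-\gamma a+\sigma L(t),\qquad \langle L(t)L(t')\rangle=2\delta(t-t').
\ee
Its stationary density is $P(a|\beta)=(\beta/2\pi)^{1/2}e^{-\beta a^2/2}$, where $\beta=\gamma/\sigma^2$. The average over a log-normal $\beta$ is close to the measured PDF \cite{Mordant}. Aringazin and Mazhitov \cite{AM} took $\beta=B(u)$, with $B$ monotone and $u$ a velocity fluctuation with normal density $g$. This gives
\be\label{marginal}
P(a)=\int du\, g(u)\,P(a|B(u)),
\ee
and $B(u)=e^{u/u_0}$ is the log-normal model. They viewed the normality of $u$ as a restriction on the admissible distributions, and left open the connection with the equations of fluid motion. Formally there is no restriction, since every law of $\beta$ is a monotone image of a normal law. A restriction could only come from the dynamics.

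Later stochastic models are more refined \cite{Reynolds,Lamorgese,Zamansky}, and turbulence data have been decomposed into nearly Gaussian subensembles \cite{Bentkamp,Hengster}. These descriptions are postulated or fitted. If the entire velocity field is taken to be Gaussian, the pressure and its gradient have exponential tails \cite{Holzer}, but the dynamics does not in general preserve such an ensemble. To our knowledge, it has not been shown that any unforced, statistically stationary flow has the statistics of the log-normal model, either at one point or along trajectories.

We answer both questions for the Euler equations, with necessary and sufficient conditions. Theorem 1 finds all acceleration PDFs compatible with isotropy and normal velocity, and realizes Eq.~(\ref{marginal}) exactly. Theorem 2 reproduces the joint law of the velocity and acceleration vectors in one smooth flow. Theorem 3, the main result, passes from the PDF to the law of the whole trajectory. Theorem 4 recovers the process (\ref{langevin}) together with a normal velocity of the correct energy.

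The construction draws on several known devices. We use Gavrilov's compactly supported steady flow \cite{Gavrilov,CLV}. Localized vortices were placed in uniform streams in Refs.~\cite{CF,EPT}, and radial vortices inside a rotating disc are described in Ref.~\cite{EFR}. Steady toroidal flows bounded by vortex sheets appear in Ref.~\cite{DEP}. Our toroidal shells use a polynomial ansatz of the type introduced by Palumbo \cite{Palumbo} and later extended \cite{Extended}, together with the closed-form argument of Ref.~\cite{Gavrilov}. What we add is the use of such shells to join two arbitrary rigid rotations, and a nest of these that carries almost all of the fluid along a prescribed path. The closest realization theorems that we know of prescribe the deformation gradient of one particle at one time \cite{Huang}, or embed dynamical systems in Euler flows on manifolds of high dimension \cite{Torres}.

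Section 2 treats one-point distributions. Section 3 treats trajectories and returns to the log-normal model. Section 4 lists consequences and limitations.

\section{The marginal distribution with underlying Euler dynamics}

From now on $u$ and $a$ are vectors, except as arguments of $g$ and $P$. An \emph{Euler flow} is a measurable family of volume-preserving bijections $X_t$ of $\RR^3$, defined up to null sets, with $X_0={\rm id}$, such that almost every trajectory is $C^\infty$ and
\be\label{newton}
\partial_t^2X_t=-\nabla p(t,X_t).
\ee
The velocity is defined by $u(t,X_t)=\partial_tX_t$, and the acceleration is $a=-\nabla p$. We require $|u|^2$, $p$ and the weak gradient $\nabla p$ to be locally integrable. Multiplying Eq.~(\ref{newton}) by a test field evaluated at $(t,X_t)$ and integrating by parts gives the weak Euler equations. Vortex sheets are permitted, but particles obey Newton's law in the classical sense.

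A flow is \emph{smooth} if $u,p\in C^\infty$. It is \emph{periodic} if it descends, together with its pressure, to a cubic torus, and if $u,p$ have a time period $T$ with $X_{t+T}=X_t\circ X_T$. An \emph{isotropic ensemble} is a random flow for which the law of $(u,p)$ is invariant under time shifts, translations and rotations. The last two notions exclude the spurious solutions $u=\dot c(t)$, $p=-\ddot c(t)\cdot x$ with $\ddot c\ne0$.

We write $(\rho,\varphi,z)$ for cylindrical coordinates about an axis parallel to $e_3$, and $u_\perp$ for the horizontal part of $u$.

We often use the following packing fact. If $K$ is compact with positive measure, then any bounded open set can be filled, up to an arbitrarily small fraction, by finitely many disjoint and arbitrarily small homothetic copies of $K$. To see this, fill half of the set with small cubes, put a copy of $K$ inside each, and repeat in the open remainder. Continuing indefinitely leaves a null set.

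\begin{theorem}
(a) Let $S,R\ge0$ be random variables with $\langle S^2+R\rangle<\infty$. There is an isotropic ensemble in which $(|u|,|a|)$ has the law of $(S,R)$ if and only if $\Pr(S=0,\,R>0)=0$.

(b) A probability density $P$ with finite first moment is the PDF of $a_1$ in an isotropic ensemble with normally distributed velocity if and only if, up to a null set, $P$ is even and nonincreasing on $(0,\infty)$.

(c) For every Borel function $B>0$ with $\int gB^{-1/2}<\infty$ there is a steady homogeneous random flow in which $(u_3,a_1)$ has exactly the density $g(u_3)P(a_1|B(u_3))$, and $u_3$ is constant along trajectories.
\end{theorem}

\emph{Proof.} (a) The derivative of a smooth function of time vanishes almost everywhere on the zero set of the function. By Fubini's theorem and volume preservation, $a=0$ almost everywhere on $\{u=0\}$. So the condition is necessary.

Conversely, let $E_k$ be the event that $k$ is the least integer $\ge0$ with $2^{-k}R\le S^2$. These events have total probability one. Cut the unit square into strips of areas $\Pr(E_k)$. Fill strip $k$, up to a null set, with disjoint discs of radius at most $2^{-k}$, and repeat this pattern periodically. For each disc in a strip of type $k$, draw an independent sample of $(S,R)$ conditioned on $E_k$. In the cylinder over a disc of radius $r$, put
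\be\label{column}
u=\sqrt{R\rho}\;e_\varphi+w\,e_3,\qquad w=\sqrt{S^2-R\rho},\qquad p=R(\rho-r).
\ee
Particles move uniformly on helices, with acceleration $-Re_\rho=-\nabla p$. Hence $|u|=S$ and $|a|=R$.

The pressure is a sum of Lipschitz functions, each vanishing outside its cylinder. The expected sum of their $W^{1,1}$ norms in a unit cube is at most $2\langle R\rangle$, so $p\in W^{1,1}_{\rm loc}$ almost surely. Likewise $u\in L^2_{\rm loc}$. A uniform random shift and a uniform random rotation give the ensemble.

(b) We use Khinchin's representation of unimodal laws. A component of an isotropic vector is its length times an independent variable uniform on $[-1,1]$. If $|a|$ has law $\mu$, then
\be\label{khinchin}
P(a_1)=\int_{r>|a_1|}\frac{\mu(dr)}{2r},
\ee
which is even and nonincreasing in $|a_1|$. Conversely, for such a $P$ the probability measure $\mu(dr)=-2r\,dP(r)$ has finite mean and satisfies Eq.~(\ref{khinchin}). Apply (a) with $R$ of law $\mu$ and $S$ Maxwellian. An isotropic vector with Maxwellian length is normal.

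(c) Use any full packing by discs, and omit the rotation. In each disc replace $w$ in Eq.~(\ref{column}) by an independent constant with density $g$. Take $R=B(w)^{-1/2}|G|$, where $G$ is an independent standard normal vector in $\RR^2$. Given $w$, the vector $-Re_\rho$ at a random point has the law of $B(w)^{-1/2}G$. $\square$

\medskip
These flows are discontinuous, and their isotropy comes from a global random rotation. The next theorem has neither defect, at the cost of an arbitrarily small error. Let $d_q$ be the Wasserstein distance, that is, the least $L^q$ distance between random variables with the two given laws. Convergence in $d_q$ implies convergence of all moments up to order $q$.

\begin{theorem}
Let $\mu$ be a law of $(u,a)\in\RR^3\times\RR^3$ with finite moment of order $q\ge1$. Suppose that $\mu$ is invariant under rotations of $u$ about $e_3$ and, separately, under all rotations of $a$. Then there are smooth periodic Euler flows in which the volume distribution of $(u,a)$ is arbitrarily close to $\mu$ in $d_q$, uniformly in time.
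\end{theorem}

In particular, $u$ may be an isotropic normal vector and $a$ conditionally normal with covariance $\beta^{-1}I$. Here $\beta$ may be $e^{u_3/u_0}$, or a function of $|u|$, or independent of $u$.

The proof uses a rule for inserting one flow into another. Call a flow \emph{rigid} on a moving open set $D(t)$, with centre $c(t)$ and constant rate $\Omega$, if
\be\label{rigid}
u=\dot c+\Omega\,e_3\times(x-c)\quad\hbox{on } D(t).
\ee
Then $\nabla p=-\ddot c+\Omega^2(x-c)_\perp$ there. Identify horizontal vectors with complex numbers. For any horizontal $d$, Eq.~(\ref{rigid}) is unchanged when $c$ is replaced by $c+de^{i\Omega t}$. So this point is also a centre.

\begin{lemma}
Let $(u,p)$ be rigid as in Eq.~(\ref{rigid}). Let $(v,\Pi)$ be an Euler flow with $v=\Omega e_3\times x$ outside a closed set $K$, which is axisymmetric if $\Omega\ne0$. If $K+c(t)\subset D(t)$ for all $t$, then
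\be\label{insert}
\tilde u=u+[v-\Omega e_3\times x](t,x-c),\qquad
\tilde p=p+[\Pi-\Omega^2\rho^2/2](t,x-c)
\ee
define an Euler flow. It is smooth if both flows are smooth.
\end{lemma}

\emph{Proof.} The set $K+c(t)$ is material for $u$, and $K$ is invariant under the flow $X^v_t$ of $v$. Outside $K+c(t)$, neither the velocity nor the pressure gradient changes. Inside, the new trajectories are $c(t)+X^v_t(y-c(0))$. They preserve volume, and their acceleration is $\ddot c-\nabla\Pi=-\nabla\tilde p$. $\square$

\medskip
Below, $K$ is compact or is a vertical cylinder over a compact set. We normalize the added pressure to vanish far from $K$, so that insertions can be repeated periodically.

\emph{Proof of Theorem 2.} Given $(V,w,R)=(|u_\perp|,u_3,|a|)$, the directions of $u_\perp$ and $a$ are independent and uniform. By approximation in $L^q$, we may assume that $(V,w,R)$ takes finitely many values, with $V,R>0$ and $w$ rational. Cut the unit square into strips whose areas are the probabilities of these values. It suffices to treat one strip.

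Fix a small $\eta>0$. Constants in $O(\eta)$ depend only on $(V,w,R)$. Each cutoff $\chi$ below is smooth, takes values in $[0,1]$, is supported inside the set in question, and equals one on all but a fraction $\eta$ of it.

\emph{Step 1: rotating annuli.} Fill all but a fraction $\eta$ of the strip with finitely many annuli $r\le\rho\le(1+\eta)r$. Dilate the square by a large integer $\lambda$. Over each annulus insert the steady flow $\Omega\chi(\rho)e_3\times x$, where $|\Omega\lambda r-V|\le\eta$ and $\Omega/2\pi$ is rational. Where $\chi=1$, the flow is rigid, the speed is $V+O(\eta)$, and the direction of the velocity is uniformly distributed. For large $\lambda$ the acceleration is at most $\eta$ everywhere.

\emph{Step 2: translating cores.} Fill all but a fraction $\eta$ of each rigid annulus with finitely many discs. Their radii are at most $\eta\lambda r$, and the centre $c(t)$ of each disc is a centre in the sense of Eq.~(\ref{rigid}). Insert there the steady flow
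\be
v=\Omega\,(1-\chi(\rho))\,e_3\times x+w\chi(\rho)\,e_3 .
\ee
The horizontal velocity changes by $O(\eta)$, and the acceleration remains $O(\eta)$. The \emph{core} $\{\chi=1\}$ now moves without rotation, with velocity $\dot c+we_3$.

\emph{Step 3: small rings.} Gavrilov \cite{Gavrilov} constructed a steady solution $(v,\Pi)$ near the circle $\rho=1$, $z=0$, smooth off the circle, with $v\cdot\nabla\Pi=0$. Its pressure is analytic and equals $[(\rho-1)^2+z^2]/2$ up to cubic terms. For any smooth $f$ supported in a compact interval of small positive numbers, $f(\Pi)v$ is a smooth, compactly supported steady flow with acceleration $-f^2\nabla\Pi$.

Let $K=\{h\le\Pi\le(1+\eta)h\}$. For small $h$ we have $|\nabla\Pi|=\sqrt{2h}\,(1+O(\eta))$ on $K$. Choose $f=R^{1/2}(2h)^{-1/4}\chi$. The magnitude of the acceleration is then at most $R+O(\eta)$, and it equals $R+O(\eta)$ on all but a fraction $\eta$ of $K$. The scaling $v(x)\mapsto\sqrt\ell\,v(x/\ell)$ preserves accelerations and makes velocities arbitrarily small.

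Partition $SO(3)$ into $n$ sets of equal Haar measure and diameter at most $\eta$, and pick a rotation ${\cal R}_j$ from each. Divide a length $\lambda$ of each core into $n$ equal slices. Fill all but a fraction $\eta$ of slice $j$ with copies of ${\cal R}_jK$, so small that the scaled velocities are at most $\eta$. Insert these flows by Lemma 1 with $\Omega=0$.

At every time the velocity is constant in each core up to $O(\eta)$. In each core, outside a fraction $O(\eta)$, the acceleration can be coupled within $O(\eta)$ to a uniform vector of length $R$. Together with Steps 1 and 2, this couples $(u,a)$ to the required law within $O(\eta)$, outside an event of probability $O(\eta)$. Both $|u|$ and $|a|$ are bounded independently of $\eta$, so $d_q=O(\eta^{1/q})$. There are finitely many insertions, so the flow is smooth. All $\Omega/2\pi$ and $w/\lambda$ are rational, so it is periodic. $\square$

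\section{The log-normal Langevin model and beyond}

A Langevin equation specifies the law of a whole trajectory. In a periodic flow, choose a particle $y$ uniformly in the torus and a time origin $\theta$ uniformly in $[0,T]$. The \emph{Lagrangian velocity} is the random process $u(t)=\partial_tX_{\theta+t}(y)$, and the \emph{Lagrangian acceleration} is $a(t)=\dot u(t)$. We give $C^m(\RR;\RR^3)$ the topology of locally uniform convergence of derivatives up to order $m\ge0$.

\begin{theorem}
A process $Y$ with paths in $C^m(\RR;\RR^3)$ is a limit in law of Lagrangian velocities of periodic Euler flows if and only if it is stationary. The same holds for Lagrangian accelerations. The flows can be chosen with bounded velocity and Lipschitz pressure, and smooth outside a closed null set. If $Y$ is horizontal, they can be chosen smooth.
\end{theorem}

With $m=1$, the theorem gives joint convergence of velocity and acceleration for any stationary model with $\dot u=a$ and continuous $a$. The drift may be nonlinear, the noise multiplicative, and the noise intensity a random function of time.

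The idea is that of Ptolemy's epicycles: a trigonometric polynomial is traced by a chain of wheels, each carried by the previous one. To build the wheels from fluid, we need a thin \emph{bearing} between two rigid rotations. For cylinders, the smooth steady flow $\omega(\rho)e_3\times x$ is a bearing. It produces horizontal motion only, and infinite cylinders with different directions cannot be nested. We therefore need a compact bearing. Let $K(r)$ be the closed solid torus of points within distance $r$ of the circle $\rho=\sqrt2$, $z=0$.

\begin{lemma}
Let $0<\vartheta<1$. For all sufficiently small $r$ and all real $\Omega,\tilde\Omega$, there is a steady Euler flow equal to $\Omega e_3\times x$ outside $K(r)$ and to $\tilde\Omega e_3\times x$ in $K(\vartheta r)$. Its velocity is locally bounded, its pressure is locally Lipschitz, and it is smooth outside a closed null set.
\end{lemma}

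\emph{Proof.} Put $s=\rho^2/2$. A rigid rotation has pressure $\Omega^2s+{\rm const}$. We look for a flow on nested tori $\psi={\rm const}$ with pressure $p_0(\psi)+b(\psi)s$, where $b$ is not constant. Primes denote derivatives in $\psi$ at fixed $s$.

\emph{Step 1: two polynomials.} Fix $\epsilon=\pm1/8$. Let
\be
W=w_0+w_1s+\epsilon s^2,\qquad N=n_0+n_1s+n_2s^2,\qquad Q=N-2sW^2,
\ee
where the five coefficients $w_i,n_i$ depend on $\psi$. We impose the equation
\be\label{ode}
N'W-2NW'=2W^2+4sWW_s-N_s ,
\ee
which is equivalent to
\be\label{compat}
Q_s+WQ'=2QW' .
\ee
At $\psi=0$ we take
\be
W=(s-1)+\epsilon(s-1)^2,\qquad N=\delta^2(s-1+\kappa),\qquad \delta>0,\quad 0<\kappa<1 .
\ee
These polynomials are coprime, because $W(1-\kappa)=-\kappa(1-\epsilon\kappa)\ne0$.

The left side of Eq.~(\ref{ode}) is a linear map from the five unknown derivatives to the polynomials of degree at most four. It is injective at $\psi=0$. Indeed, $N'W=2NW'$ forces $W$ to divide $W'$, whose degree is at most one, and so $W'=N'=0$. The map is therefore invertible, and Eq.~(\ref{ode}) is a regular system of ordinary differential equations. It has a solution for small $|\psi|$, with $n_0<0$. The coefficient of $s^4$ reads $\epsilon n_2'=10\epsilon^2$, so
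\be\label{n2}
n_2=10\epsilon\psi .
\ee

\emph{Step 2: a closed curve.} At $\psi=0$ consider the motion
\be
\dot s=-\xi,\qquad \dot\xi=-Q_s/2,\qquad \dot z=W,\qquad\hbox{with } \xi^2=Q .
\ee
Setting $s=1+\delta y$ and $z=\delta\zeta$ gives
\be
\dot y^2=\kappa+\delta y-2y^2(1+\delta y)(1+\epsilon\delta y)^2,\qquad \dot\zeta=y+\epsilon\delta y^2,
\ee
\be\label{osc}
\ddot y=-2y+\delta\left[\tfrac12-(3+6\epsilon)y^2\right]+O(\delta^2).
\ee
For small $\delta$, the point $(s,\xi)$ runs periodically round an oval on which $(\xi,Q_s)\ne(0,0)$. The solution $y$ and its period depend smoothly on $(\delta,\kappa)$, including at $\delta=0$. Denote period averages by bars. Then $\overline{y^2}=\kappa/4+O(\delta)$, and averaging Eq.~(\ref{osc}) determines $\overline y$. We obtain
\be
\delta^{-1}\,\overline{\dot\zeta}=\tfrac18\left[2-(3+4\epsilon)\kappa\right]+O(\delta).
\ee
The left side is smooth at $\delta=0$. By the implicit function theorem, it vanishes for a smooth function $\kappa(\delta)$ with $\kappa(0)=2/(3+4\epsilon)$. This value is $4/7$ or $4/5$, so it lies in $(0,1)$.

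With this choice of $\kappa$, the point $(s,z)$ traces a closed curve $\Gamma(\delta)$. We set $z=0$ where $s$ is largest. At $\delta=0$ the scaled curve is the ellipse $y^2/2+\zeta^2=\kappa/4$. Hence in the $(\rho,z)$ plane, $\Gamma(\delta)$ is a polar graph about $(\sqrt2,0)$ with radius $\delta H(\delta,\phi)$, where $H$ is smooth and $H(0,\phi)=\sqrt{\kappa(0)}/2$. For small $\delta$, these curves are embedded, nearly circular and nested. The distance between two of them is at least a constant times the difference of their parameters.

\emph{Step 3: the function $\psi(s,z)$.} Near the oval, the equation $\xi^2=Q(s,\psi)$ defines a smooth annulus in the space of $(s,\psi,\xi)$. On this annulus, Eq.~(\ref{compat}) gives
\be\label{form}
\alpha:=\frac{d\psi-W\,ds}{\xi}=\frac{2\,(d\xi-\xi W'\,ds)}{Q'}
\ee
wherever both denominators are nonzero. At points of the oval with $\xi=0$ we have $WQ'=-Q_s\ne0$. Thus $\alpha$ is a smooth form near the whole oval. Also $ds\wedge\alpha\ne0$, because $(s,\psi)$ are coordinates where $\xi\ne0$, and $(s,\xi)$ are coordinates where $Q'\ne0$. The form is closed, since on the dense set $\xi\ne0$
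\be
\partial_s(1/\xi)+\partial_\psi(W/\xi)=\frac{2QW'-Q_s-WQ'}{2\xi^3}=0 .
\ee
Its integral round the oval is the increment of $z$ in Step 2, which is zero. So $\alpha=dz$ for a function $z$ on the annulus that extends the $z$ of Step 2.

The map to $(s,z)$ is a local diffeomorphism and is injective on the oval. It is therefore a diffeomorphism near the oval. We obtain a smooth function $\psi(s,z)$ near $\Gamma(\delta)$, vanishing on $\Gamma(\delta)$, with
\be
\psi_s=W,\qquad \psi_z^2=Q,\qquad |\nabla\psi|^2=N>0 .
\ee
It increases outward, because $W>0$ where $s$ is largest. The construction is smooth in $\delta$. Hence the width of the neighbourhood and all bounds are uniform when $\delta$ ranges over a compact interval of small positive numbers.

\emph{Step 4: one shell.} Work on the side $\epsilon\psi<0$, where $n_2<0$. For any $C>0$, put
\be
b=C|\psi|^{-4/5},\qquad \Lambda=-4b/n_2>0,\qquad p_0'=\Lambda w_1,
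\ee
\be\label{shell}
u_\rho=-\frac{\sqrt\Lambda\,\psi_z}{\rho},\qquad
u_\varphi=\frac{\sqrt{-\Lambda n_0}}{\rho},\qquad
u_z=\sqrt\Lambda\,\psi_s,\qquad p=p_0+bs .
\ee
Then $\nabla\cdot u=0$ and $u\cdot\nabla\psi=0$. The azimuthal Euler equation holds because $\rho u_\varphi$ is a function of $\psi$. Equation (\ref{n2}) gives $b'=2\epsilon\Lambda$. Since $u_z=\sqrt\Lambda\,W$ and $u\cdot\nabla s=-\sqrt\Lambda\,\psi_z$, we have
\be
u\cdot\nabla u_z=-\Lambda W_s\psi_z=-(p_0'+b's)\psi_z=-\partial_zp ,
\ee
which is the axial equation. Finally,
\be
p+\frac{|u|^2}2=p_0+bs+\frac{\Lambda(N-n_0)}{4s}=p_0+\frac{\Lambda n_1}{4}
\ee
is a function of $\psi$. Therefore $u\cdot(u\cdot\nabla u+\nabla p)=0$. This gives the radial equation on the dense set $u_\rho\ne0$, and by continuity everywhere. So Eq.~(\ref{shell}) is an exact steady flow.

\emph{Step 5: a chain of shells.} For small $r$, the open region between $\partial K(r)$ and $\partial K(\vartheta r)$ contains the surfaces of revolution of a band of curves $\Gamma(\delta)$, $\delta_-\le\delta\le\delta_+$, with $\epsilon=1/8$. It also contains a second, disjoint band with $\epsilon=-1/8$, enclosed by the first. We use the first band to pass from the rate $\Omega$ to rest. Nothing is needed if $\Omega=0$.

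For $j\ge1$ let $\delta_j=\delta_-+(\delta_+-\delta_-)/j$. Next to $\Gamma(\delta_j)$ take the shell
\be
h/j^2\le|\psi|\le2^{5/4}h/j^2,\qquad \epsilon\psi<0 .
\ee
Consecutive curves are at distance at least ${\rm const}/j^2$. So for small $h$ the shells are disjoint and lie in the first band. Going inward across a shell, $b$ is halved. Choose $C$ in shell $j$ so that $b$ falls from $2^{1-j}\Omega^2$ to $2^{-j}\Omega^2$. Between shells $j$ and $j+1$ put the rigid rotation with rate $2^{-j/2}\Omega$, and outside shell 1 put the rate $\Omega$.

On each interface the velocity is tangent from both sides, and the two pressures have the form $bs+{\rm const}$ with the same $b$. We choose the constants in turn so that $p$ is continuous. In shell $j$ we have $\Lambda=O(j^22^{-j})$ and $\nabla p=\Lambda W_s\nabla\psi+b\nabla s$. Hence $u$ and $\nabla p$ are bounded in the band and tend to zero as $j\to\infty$. The pressure thus extends as a Lipschitz function to the limiting surface $\Gamma(\delta_-)$, and it is constant there. We continue the flow inward by fluid at rest.

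For $\epsilon=-1/8$, $b$ is halved going outward across a shell. The same construction in the second band, started from the inside with $\delta_j$ increasing, therefore joins the rate $\tilde\Omega$ to rest. An additive constant matches the two pressures in the fluid at rest. Each piece is invariant under a smooth volume-preserving flow that satisfies Eq.~(\ref{newton}). The interfaces and the two limiting surfaces form a closed null set. $\square$

\begin{lemma}
Let $c:\RR\to\RR^3$ be a trigonometric polynomial with period $T$ and zero mean, and let $\eta>0$. There are a compact set $K$ and an open set $D\subset K$, with $|D|\ge(1-\eta)|K|$ and $|K|>0$, that have the following property. For every large $\lambda$ there is a $T$-periodic Euler flow, supported in $\lambda K$, whose velocity on $\lambda D+c(t)$ is $\dot c(t)$. It has the regularity stated in Lemma 2. If $c$ is horizontal, one may instead take $K$ and $D$ to be vertical cylinders, measured by cross-section, and the flow smooth.
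\end{lemma}

\emph{Proof.} First let $c$ be horizontal. Write
\be
c_k(t)=\sum_{j=1}^kd_je^{i\Omega_jt},\qquad c=c_n,\qquad c_0=0,\qquad \Omega_0=\Omega_{n+1}=0 .
\ee
Choose $\vartheta<1$ with $\vartheta^{4n+2}\ge1-\eta$, and set $K_j=K(\vartheta^jr)$ with $r$ small. The dilation $v(x)\mapsto\lambda v(x/\lambda)$ preserves rotation rates. So for $k=0,\dots,n$, Lemma 2 gives a bearing with rate $\Omega_k$ outside $\lambda K_{2k}$ and rate $\Omega_{k+1}$ in $\lambda K_{2k+1}$.

Start with bearing $0$. Suppose that bearings $0,\dots,k-1$ are in place, so that the flow inside $\lambda K_{2k-1}+c_{k-1}$ is rigid with centre $c_{k-1}$ and rate $\Omega_k$. Then $c_k$ is also a centre. Since $|c_k-c_{k-1}|=|d_k|$ is fixed, the set $\lambda K_{2k}+c_k$ lies inside this rigid region for all large $\lambda$. We insert bearing $k$ there by Lemma 1. After the last step, the flow inside $\lambda K_{2n+1}+c$ is rigid with centre $c$ and rate zero. Take $K=K_0$ and let $D$ be the interior of $K_{2n+1}$. Their volume ratio is $\vartheta^{4n+2}$. The same argument with the bearings $\omega(\rho)e_3\times x$ gives the smooth version.

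In general, write $c=c^h+c^v$ with $c^h$ horizontal and $c^v$ vertical. The planar case, with $\eta/3$ in place of $\eta$, gives a pair $(K^h,D^h)$. Applied about a horizontal axis, it gives a pair $(K^v,D^v)$. Fill all but a fraction $\eta/3$ of $D^h$ with finitely many homothetic copies of $K^v$. For large $\lambda$, each dilated copy is large enough to carry its own flow. Insert these flows into $\lambda D^h+c^h(t)$ by Lemma 1 with $\Omega=0$. Take $K=K^h$, and let $D$ be the union of the copies of $D^v$. $\square$

\medskip
\emph{Proof of Theorem 3.} In a periodic flow, $X_T$ preserves volume and $X_{t+T}=X_t\circ X_T$. So for uniform $y$, the law of $t\mapsto\partial_tX_{\theta+t}(y)$ is $T$-periodic in $\theta$, and its average over $\theta$ is stationary. The same is true of the acceleration. Stationarity passes to limits in law.

Conversely, let $Y$ be stationary. Fix a window $[-M,M]$ and $\eta>0$, and take $T>(2M+2)/\eta$. Multiply $Y$ by a smooth cutoff that is supported in $(0,T)$ and equals one on $[1,T-1]$. Add a vector multiple of a fixed bump in $(0,1)$ to make the mean zero, and extend periodically. Call the result $Y_T$. If $\theta$ is uniform in $[0,T]$ and independent of $Y$, then $Y(\theta+\cdot)$ has the law of $Y$. It agrees with $Y_T(\theta+\cdot)$ on the window with probability at least $1-\eta$.

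Trigonometric polynomials with zero mean and rational coefficients form a countable dense set among the $T$-periodic $C^m$ functions with zero mean. Hence there are finitely many such polynomials $f_j$, and an index $J$ depending only on $Y$, with
\be
\Pr\left(\|Y_T-f_J\|_{C^m}>\eta\right)<\eta .
\ee
Let $c^{(j)}$ be the zero-mean trigonometric polynomial whose first derivative is $f_j$. For the statement on accelerations, use the second derivative.

Cut the unit cube into slabs of volumes $\Pr(J=j)$. Fill all but a fraction $\eta$ of slab $j$ with finitely many copies of the set $K$ that Lemma 3 gives for $c^{(j)}$. Dilate the cube until each copy carries its flow, and extend periodically. A fraction at least $(1-\eta)^2$ of the particles in slab $j$ move exactly along translates of $c^{(j)}$. On the window, the Lagrangian process can therefore be coupled to $Y$ within $\eta$ in $C^m$, outside an event of probability at most $4\eta$. Now let $M\to\infty$ and $\eta\to0$. If $Y$ is horizontal, take the $f_j$ horizontal and use vertical slabs and cylinders. $\square$

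\medskip
The bearings occupy little volume but can move fast, so Theorem 3 gives no bound on the energy. The log-normal model assumes that the acceleration varies much faster than the velocity. In this regime all velocity moments can be controlled.

\begin{theorem}
Let $U$ be an isotropic normal vector, and let $\beta>0$ be a random variable such that the law of $(U,\beta)$ is invariant under rotations of $U$ about $e_3$. Given $(U,\beta)$, let $A$ have three independent components, each a stationary solution of Eq.~(\ref{langevin}) with $\gamma=1$ and $\sigma^2=1/\beta$. Then there are periodic Euler flows and numbers $\gamma_n\to\infty$ for which
\be
\big(u(0),\ \tau\mapsto a(\tau/\gamma_n)\big)\longrightarrow(U,A)\quad\hbox{in law},
\ee
and $u(0)\to U$ in $d_q$ for every $q$.
\end{theorem}

The choice $\beta=e^{U_3/u_0}$ is the Langevin model of Ref.~\cite{AM}. An independent log-normal $\beta$ is that of Ref.~\cite{Beck}.

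\emph{Proof.} Fix $q$. Approximate $(|U_\perp|,U_3)$ in $L^q$, and $\log\beta$ in probability, by variables with finitely many values. As in Theorem 2, it suffices to treat one value $(V,w,\beta)$ in one strip. Steps 1 and 2 of that proof give translating cores whose acceleration is $O(\eta)$.

The proof of Theorem 3 gives a $T$-periodic flow $v$, supported inside a cube, whose Lagrangian acceleration is as close in law to $A$ as we wish. The same $T$ can be used for all the strips. The flow $\gamma^{-1}v(\gamma t,\gamma^2x)$ has the same accelerations, run $\gamma$ times faster. Its velocity is $O(1/\gamma)$, and its cube has side $O(1/\gamma^2)$. Take $\gamma$ large and such that $T/\gamma$ divides the period of the outer flow. Fill all but a fraction $\eta$ of each core with these cubes, using Lemma 1.

At every fixed time, the velocity of a random core has the required law up to $O(\eta)$. The position of a particle within its cube is independent of the core, and $\gamma\theta$ is uniform modulo $T$. This gives the joint convergence. The velocity is bounded independently of $\eta$, which gives convergence in $d_q$. A diagonal sequence handles all $q$. $\square$

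\section{Conclusions}

(i) Equation (\ref{marginal}) is the exact acceleration PDF of a random Euler flow. However, a normal one-point distribution of velocity does not select it. In isotropic ensembles with finite mean $|a|$, the only constraint on $P(a)$ is that it be even and unimodal.

(ii) Up to limits in law, stationarity is the only constraint that the periodic Euler equations put on single-particle statistics. No stationary Langevin model can be excluded by testing bounded continuous functionals of one trajectory against these equations.

(iii) If a solution of the Euler equations on the torus is smooth on a finite time interval, then for small viscosity $\nu$ the Navier-Stokes solution with the same data is smooth there and converges to it in every Sobolev norm \cite{Constantin,Masmoudi}. Theorem 2 therefore also holds for unforced, spatially periodic Navier-Stokes flows, with $a=-\nabla p+\nu\Delta u$, on any prescribed finite interval and for all sufficiently small $\nu$.

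(iv) Our flows are built by hand. We do not claim that they are stable or turbulent, and the results do not say which statistics forced viscous turbulence selects. Theorem 3 controls no moments, and Theorem 4 controls those of the velocity only. We do not know whether Theorem 3 holds with convergence of the energy, or with smooth flows for all three components.

\end{document}
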